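\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hfill$\Box$\par\vskip 5pt}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{{\mathcal H}_s}
\newcommand{\tm}{T_{\bar m}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{The common range of co-analytic Toeplitz operators in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the functions that lie in the range of every non-zero co-analytic Toeplitz operator on the Hardy space of the unit ball in ${\mathbb C}^d$. They are the functions of Gevrey class $2$ whose complex tangential derivatives satisfy a little-$o$ estimate at each point of the sphere. The answer is the same for the standard weighted Bergman spaces and the Drury--Arveson space, and for $d\geq 2$ it cannot be expressed in terms of the absolute values of the Taylor coefficients. The proof identifies the directions along which a bounded holomorphic function can repeatedly become exponentially small.
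\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $B_d$ for the open unit ball of ${\mathbb C}^d$, $S_d$ for the unit sphere, and $\sigma_d$ for the rotation invariant probability measure on $S_d$. For $s>0$ let $\hs$ be the Hilbert space of holomorphic functions on $B_d$ with reproducing kernel $(1-\la z,w\ra)^{-s}$. The values $s=1$, $d$ and $d+1$ give the Drury--Arveson, Hardy and Bergman spaces. If $m$ is a multiplier of $\hs$, the co-analytic Toeplitz operator $\tm$ is the adjoint of multiplication by $m$. Multipliers are always bounded, and for $s\geq d$ every function in $H^\infty(B_d)$ is one. We ask which functions belong to the range of $\tm$ for all non-zero $m$. In the Hardy space these are the functions that induce a bounded functional on the polynomials in every norm $L^2(|m^\star|^2\sigma_d)$, where $m^\star$ is the boundary function of $m$. So the question is a dual form of asking how small $|m^\star|$ can be.

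For the Hardy space of the disk the question was raised by Helson \cite{hel}, and McCarthy \cite{mcc} answered it, using Yanagihara's description of the dual of the Smirnov class \cite{yan}. If $f=\sum f_l$ is the expansion of $f$ in homogeneous polynomials, the answer is the Gevrey condition
\begin{equation}\label{G}
\|f_l\|_\infty=O(e^{-c\sqrt l})\quad\mbox{for some } c>0 .
\end{equation}

For $d\geq2$, Nawrocki \cite{naw} found that the dual of the Smirnov class is governed by the exponent $d/(d+1)$ in place of $1/2$. Korenblum and McCarthy \cite{km93} (see also \cite{km96}) showed that the common range in the Hardy space is larger than this dual: it contains every function of $z_1$ alone with coefficients $O(\exp(-cl^{1/2+\eps}))$. From this they obtained a continuous, log-integrable function on $S_d$ with a single zero that dominates no $|m^\star|$ with $m\neq0$. Aleman, Hartz, McCarthy and Richter \cite{ahmr} later treated the Drury--Arveson space, and proved that (\ref{G}) characterizes the common range when $m$ is restricted to the \emph{cyclic} multipliers, those for which $m\hs$ is dense. In the Hardy space of the disk this restriction changes nothing, by inner-outer factorization. In the ball it does change the answer.

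Our main result describes the common range for every $d$ and $s$. Let $\partial_v=\sum v_i\,\partial/\partial z_i$, and let $A^\infty$ be the algebra of holomorphic functions on $B_d$ all of whose derivatives are bounded.

\vskip 5pt
\noindent{\bf Theorem \ref{main}} {\it A function $f$ in $\hs$ is in the range of $\tm$ for every non-zero multiplier $m$ if and only if it satisfies {\rm(\ref{G})} and, for each $\zeta$ in $S_d$,
\begin{equation}\label{T}
\lim_{\substack{z\to\zeta\\ n\to\infty}}\ \sup_{v\perp\zeta,\ |v|\leq1}\
\frac{|\partial_v^nf(z)|^{1/n}}{n^2\sqrt{|1-\la z,\zeta\ra|+1/n}}=0 .
\end{equation}
The common range is unchanged if only zero-free symbols in $A^\infty$ are used.}
\vskip 5pt

The limit is a joint one, with $z$ in $B_d$, and it need not be uniform in $\zeta$. Condition (\ref{G}) already makes the quotient in (\ref{T}) bounded, so the new requirement is the passage from $O$ to $o$ in the complex tangential directions. It is empty when $d=1$, and it holds whenever (\ref{G}) holds for every $c$. Within the class (\ref{G}) it detects where the singularities of $f$ lie. For instance, $\sum e^{-\sqrt l}z_1^l$ is in the common range, while $\sum e^{-\sqrt l}(z_1^2+z_2^2)^l$ is not. One can even leave the common range by changing the signs of Taylor coefficients (Corollary~\ref{coef}). On the other hand, if only cyclic symbols are allowed, then (\ref{G}) alone is the answer for all $s\geq1$ (Theorem~\ref{cyc}). This carries the result of \cite{ahmr} over to the Hardy and Bergman spaces.

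The proof rests on a distinction between two ways of approaching the boundary. Borrowing a word from the Heisenberg group, call a sequence $a_j$ in $\overline{B_d}\setminus\{\zeta\}$ that converges to $\zeta\in S_d$ \emph{vertical} if
\begin{equation}\label{vert}
|a_j-\la a_j,\zeta\ra\zeta|^2=o(|1-\la a_j,\zeta\ra|).
\end{equation}
This is a relaxation of the special approach in \v{C}irka's Lindel\"of theorem \cite[Section 8.4]{rud}. In Section~\ref{s:div} we show that polynomials with $\|mp\|\leq1$ grow at most like $\exp(C/(1-|z|))$, and that along vertical sequences $C$ can be replaced by $o(1)$. In Section~\ref{s:pair} we show that (\ref{T}) compensates for the larger growth in the other directions. In Section~\ref{s:main} we construct symbols for which the larger growth really occurs, and this forces (\ref{T}).

The same distinction has consequences for the moduli of bounded functions. We do not characterize these, but we decide when they can be exponentially small on a sequence of caps (Theorem~\ref{caps}). This gives a stronger form of the example in \cite{km93}, which rules out any criterion based on the distribution of a function on the circles $\{e^{i\theta}\zeta\}$.

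\vskip 5pt
\noindent{\bf Corollary \ref{twist}} {\it Let $d\geq2$. There are a function $m$ in $A^\infty$, with exactly one zero in the closed ball, and a homeomorphism $\Theta$ of $S_d$ that rotates each circle $\{e^{i\theta}\zeta\}$, such that $|m\circ\Theta|$ dominates the boundary modulus of no non-zero function in $H^\infty(B_d)$.}
\vskip 5pt

Several ingredients have earlier sources. The duality is Helson's, and exponentials of kernels are used as test functions in \cite{yan,naw,km93}. Section~\ref{s:div} uses a Julia type inequality for the pluricomplex Poisson kernel, in the spirit of \cite{bpt}. The use in Section~\ref{s:pair} of Taylor polynomials whose order increases near the boundary is familiar from pseudoanalytic extension \cite{dyn}.

\section{Preliminary Lemmata}

The letters $C$ and $c$ denote positive constants that may change from line to line. The problem is unitarily invariant, so when a boundary point is fixed we take it to be $e_1=(1,0,\dots,0)$, and write $z=(z_1,z')$ and $a_j=(a_{j,1},a_j')$. On the closed ball
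\[
|z-w|^2\leq2|1-\la z,w\ra|,\qquad |z'|^2\leq2(1-|z_1|),
\]
and $|1-\la z,w\ra|^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{rud}. Let $R$ be the radial derivative, $Rf=\sum lf_l$, and let $(s)_l=s(s+1)\cdots(s+l-1)$. The monomials are orthogonal in $\hs$, with $\|z^\alpha\|_s^2=\alpha!/(s)_{|\alpha|}$. Therefore, for a polynomial $p$ and $f$ in $A^\infty$,
\begin{equation}\label{D}
\la p,f\ra_s=\int_{S_d}(Dp)\bar f\,d\sigma_d,\qquad\mbox{where}\quad Dp=\sum_l\frac{(d)_l}{(s)_l}\,p_l .
\end{equation}

\begin{lemma}\label{basic}
Every function in $A^\infty$ is a multiplier of $\hs$, and $\|h\|_s\leq C\max_{|\alpha|\leq d}\|\partial^\alpha h\|_\infty$. For a non-zero multiplier $m$, let $\cP_m$ be the set of polynomials $p$ with $\|mp\|_s\leq1$. Then $f$ is in the range of $\tm$ if and only if $\la p,f\ra_s$ is bounded on $\cP_m$.
\end{lemma}
\begin{proof}
The norm $\|h\|_s$ is comparable to $\|(1+R)^dh\|_{s+2d}$, and the norm of ${\mathcal H}_{s+2d}$ is the $L^2$ norm for a multiple of $(1-|z|^2)^{s+d-1}dV$. This and Leibniz's rule give the first two claims. The equation $f=\tm h$ says that $\la p,f\ra_s=\la mp,h\ra_s$ for all polynomials $p$, so the last claim is the Riesz representation theorem.
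\end{proof}

If $f$ satisfies (\ref{G}) with constant $c$, then maximizing $l^xe^{-c\sqrt l/2}$ over $l$ gives
\begin{equation}\label{mom}
\sum_l l^x\|f_l\|_\infty\leq C(2x/c)^{2x},\qquad x>0,
\end{equation}
and $f$ is in $A^\infty$. The next lemma records what (\ref{G}) says about tangential derivatives.

\begin{lemma}\label{gev}
Suppose $f$ satisfies {\rm(\ref{G})}.

{\rm(i)} The quotient in {\rm(\ref{T})} is bounded. If {\rm(\ref{G})} holds for every $c>0$, then {\rm(\ref{T})} holds.

{\rm(ii)} Suppose that for each $\theta\in(0,1)$, {\rm(\ref{T})} holds at $\zeta$ under the restriction $1-|z|\geq\theta/n$. Then it holds at $\zeta$ without restriction.
\end{lemma}
\begin{proof}
Let $\zeta=e_1$, $v\perp e_1$, $|v|\leq1$ and $\lambda=|1-z_1|+1/n$. For $l\geq1$ put $r=n/(\sqrt\lambda\,(l+n\sqrt l))$. Then $lr|z'|\leq\sqrt2\,n$ and $lr^2\leq n$. So for $|\xi|=r$ we have $|z+\xi v|^l\leq\exp(lr|z'|+lr^2/2)\leq e^{2n}$, and by homogeneity and Cauchy's estimate
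\begin{equation}\label{bern}
|\partial_v^nf_l(z)|\leq\big(e^2\sqrt\lambda\,(l+n\sqrt l)\big)^n\|f_l\|_\infty .
\end{equation}
Summing with the help of (\ref{mom}), we find that the quotient in (\ref{T}) is at most $2e^2C^{1/n}(4c^{-2}+c^{-1})$. This proves (i).

For (ii), let $\phi(x)=(\partial_v^nf)(e^{-x}z)$ and $\tau=\theta/n$. If $\re x\geq0$ and $|x|\leq2\tau$, then $|1-e^{-x}z_1|+1/n\leq3\lambda$. By (\ref{bern}) and (\ref{mom}), $|\phi^{(n)}|\leq(Cn^4\sqrt\lambda)^n$ on $[0,\tau]$. Taylor's formula about $\tau$, with Cauchy's estimate for the first $n$ coefficients, gives
\[
|\phi(0)|\leq2^n\max_{|x-\tau|=\tau/2}|\phi(x)|+(C\theta n^2\sqrt\lambda)^n ,
\]
where $C$ does not depend on $\theta$. On the circle $|x-\tau|=\tau/2$ we have $1-|e^{-x}z|\geq\theta/4n$, so the hypothesis applies there. Hence the upper limit in (\ref{T}) is at most $C\theta$, and $\theta$ is arbitrary.
\end{proof}

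We also need some hyperbolic geometry, for which see \cite[Section 2.2]{rud}. Let $\varphi_a$ be the involution of $B_d$ exchanging $0$ and $a$. The pseudohyperbolic metric $\rho(a,b)=|\varphi_a(b)|$ satisfies
\[
1-\rho(a,b)^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-\la a,b\ra|^2}.
\]
If $\rho(a,b)\leq r<1$ and $y\in\overline{B_d}$, then
\begin{equation}\label{comp}
\frac{1-|a|^2}{1-|b|^2}\quad\mbox{and}\quad\frac{|1-\la a,y\ra|}{|1-\la b,y\ra|}\quad\mbox{lie between}\quad\frac{1-r}{1+r}\quad\mbox{and}\quad\frac{1+r}{1-r}.
\end{equation}
Let $A_rh(a)$ be the average of $h$ over $\{z:\rho(a,z)<r\}$ for the invariant measure. If $h$ is plurisubharmonic, then $h\leq A_rh$. If $h\geq0$, $r\leq1/8$ and $\rho(a,b)\leq2r$, then
\begin{equation}\label{doub}
A_rh(a)\leq C\,A_{3r}h(b),
\end{equation}
with $C$ depending only on $d$. The following is a substitute for Harnack's inequality.

\begin{lemma}\label{har}
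Let $\Lambda$ be the intersection of $B_d$ with an affine complex line, and let $h\geq0$ be superharmonic on $\Lambda$. Given $a,b\in\Lambda$ and $0<r<1$, there is $b^*\in\Lambda$ with $\rho(b,b^*)\leq r$ and
\[
h(b^*)\leq\frac{C_r\,h(a)}{1-\rho(a,b)^2},
\]
where $C_r$ depends only on $r$.
\end{lemma}
\begin{proof}
After applying $\varphi_b$ we may assume $b=0$, so that $\Lambda$ is a unit disk. If $|a|\leq r$, take $b^*=a$. Otherwise let $b^*$ minimize $h$ on the circle of radius $r$. The minimum principle in the annulus gives $h(a)\geq h(b^*)\log|a|/\log r$, and $-\log|a|\geq(1-|a|^2)/2$.
\end{proof}

\section{Division by a bounded function}\label{s:div}

To a family $\cP$ of polynomials we attach the function
\[
\omega(z)=(1-|z|)\sup_{p\in\cP}\log^+|p(z)|,\qquad z\in B_d .
\]
Call $\cP$ \emph{tame} if $\omega$ is bounded and tends to zero along every vertical sequence in $B_d$.

\begin{theorem}\label{tame}
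If $m$ is a non-zero multiplier of $\hs$, then $\cP_m$ is tame. If $m$ is cyclic, then $\omega(z)\to0$ as $|z|\to1$.
\end{theorem}
\begin{proof}
Multiplying $m$ by a constant changes $\omega$ by $O(1-|z|)$, so assume $\|m\|_\infty\leq1$. Then $u=-\log|m|$ is non-negative and plurisuperharmonic. Every $p$ in $\cP_m$ satisfies
\begin{equation}\label{pw}
|m(z)p(z)|\leq(1-|z|^2)^{-s/2}.
\end{equation}
Let $a,z\in B_d$ with $m(a)\neq0$. Apply Lemma~\ref{har} to $u$ on a line through $a$ and $z$, with $r=1/8$, to get a point $z^*$ near $z$. By (\ref{doub}),
\[
A_{1/8}u(z)\leq CA_{3/8}u(z^*)\leq Cu(z^*)\leq\frac{Cu(a)}{1-\rho(a,z)^2}.
\]
Since $\log|p|\leq A_{1/8}\log|mp|+A_{1/8}u$, we obtain
\begin{equation}\label{crude}
\omega(z)\leq Cu(a)\frac{|1-\la z,a\ra|^2}{1-|a|^2}+C(1-|z|)\log\frac2{1-|z|}.
\end{equation}
In particular $\omega$ is bounded.

Now fix the boundary point $e_1$, and put
\[
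P(z)=\frac{1-|z|^2}{|1-z_1|^2},\qquad\nu=\inf_{B_d}\frac uP,\qquad h=u-\nu P\geq0 .
\]
The number $\nu$ measures the exponential decay of $m$ at $e_1$. We claim that $mp$ inherits this decay, uniformly for $p$ in $\cP_m$:
\begin{equation}\label{julia}
\log|p(z)|\leq h(z)+\nu+s\log\frac1{1-|z|}.
\end{equation}
Where $P\leq1$ this follows from (\ref{pw}). Every point of $B_d$ lies on a line $x\mapsto(x,(1-x)\beta)$ through $e_1$, with $\beta\in{\mathbb C}^{d-1}$, and on this line
\[
P=\frac{1-|x|^2}{|1-x|^2}-|\beta|^2 .
\]
So on the part of the line in $B_d$, $P$ is harmonic and $h$ is superharmonic or identically infinite. The set where $P>1$ is a disk whose closure lies in $B_d\cup\{e_1\}$. On this disk $\log|p|-h+s\log|1-z_1|$ is subharmonic and bounded above. By (\ref{pw}) it is at most $\nu$ where $P=1$, that is, at all boundary points but one. The extended maximum principle shows that it is at most $\nu$ throughout the disk, and (\ref{julia}) follows.

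Suppose $m$ is cyclic. Inequality (\ref{julia}) says that $|mp|\leq\|mp\|_s\,e^{\nu-\nu P}(1-|z|)^{-s}$ for all polynomials $p$. Letting $mp\to1$, and then $z\to e_1$ radially, we see that $\nu=0$. By (\ref{crude}), $\limsup_{z\to e_1}\omega(z)\leq C\nu=0$. This proves the second assertion.

Return to a general $m$, and let $a_j\to e_1$ be vertical. With $\lambda_j=|1-a_{j,1}|$, this means $|a_j'|^2=o(\lambda_j)$. In proving that $\omega(a_j)\to0$ we may assume that $(1-|a_j|)/\lambda_j$ converges. Fix $0<r\leq1/8$ and $\eps>0$. Choose $y\in B_d$ with $h(y)\leq\eps P(y)$, and let $\Lambda$ be the part in $B_d$ of the line through $y$ and $e_1$. If $b_j\in\Lambda$ and $b_j\to e_1$, Lemma~\ref{har} provides points $b_j^*$ such that, for large $j$,
\begin{equation}\label{star}
\rho(b_j,b_j^*)\leq r,\qquad h(b_j^*)\leq\frac{2C_r\,\eps}{1-|b_j|^2}.
\end{equation}
Below, $C$ is independent of $r$ and $\eps$.

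Case (a): $(1-|a_j|)/\lambda_j$ has a positive limit.

Let $b_j$ be the point of the line with first coordinate $a_{j,1}$. Then $|b_j'|=O(\lambda_j)$. Consequently $1-|a_j|^2$, $1-|b_j|^2$ and $1-\la a_j,b_j\ra$ are all asymptotic to $1-|a_{j,1}|^2$. So $b_j\in\Lambda$ for large $j$, and $\rho(a_j,b_j)\to0$. By (\ref{comp}), $A_{3r}P\geq(1-Cr)P$, while $A_{3r}u\leq u$. Thus (\ref{doub}) and (\ref{star}) give, for large $j$,
\[
A_rh(a_j)\leq CA_{3r}h(b_j^*)\leq C\big(h(b_j^*)+\nu rP(b_j^*)\big)\leq\frac{C(C_r\eps+\nu r)}{1-|a_j|}.
\]
Averaging (\ref{julia}) about $a_j$ yields
\begin{equation}\label{ls}
\limsup_j\omega(a_j)\leq C(C_r\eps+\nu r).
\end{equation}

Case (b): $1-|a_j|=o(\lambda_j)$.

Now $1-|a_{j,1}|^2=o(\lambda_j)$ as well. Let $b_j$ be the point of the line with first coordinate $(1-r\lambda_j)a_{j,1}$. Again $|b_j'|=O(\lambda_j)$, and
\[
1-|b_j|^2\sim2r\lambda_j,\qquad|1-\la a_j,b_j\ra|\sim r\lambda_j,\qquad|1-b_{j,1}|\geq\lambda_j/2 .
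\]
By (\ref{comp}) and (\ref{star}), for large $j$,
\[
u(b_j^*)=h(b_j^*)+\nu P(b_j^*)\leq\frac C{\lambda_j}\Big(\frac{C_r\eps}r+\nu r\Big),\qquad
\frac{|1-\la a_j,b_j^*\ra|^2}{1-|b_j^*|^2}\leq Cr\lambda_j .
\]
Inequality (\ref{crude}), with $a=b_j^*$ and $z=a_j$, gives (\ref{ls}) once more.

In both cases let $\eps\to0$, and then $r\to0$.
\end{proof}

The next lemma lets us compute with the inner product of the Hardy space, whatever the value of $s$.

\begin{lemma}\label{Dtame}
If $\cP$ is tame, so is $D\cP$, where $D$ is as in {\rm(\ref{D})}.
\end{lemma}
\begin{proof}
We have
\[
\frac{(d)_l}{(s)_l}=\frac{(s+l)_d}{(s)_d}\cdot\frac{(d)_l}{(s+d)_l}.
\]
The first factor is a polynomial in $l$ of degree $d$. The second is the $l$th moment of the probability measure on $[0,1]$ proportional to $t^{d-1}(1-t)^{s-1}dt$. Cauchy's estimate therefore gives
\[
|Dp(z)|\leq C(1-|z|)^{-d}\max\big\{|p(\xi z)|:\ {\rm dist}(\xi,[0,1])\leq(1-|z|)/2\big\}.
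\]
For such $\xi$ we have $1-|\xi z|\geq(1-|z|)/2$, so the function attached to $D\cP$ is bounded. It remains to show that
\[
\frac{1-|a_j|}{1-|\xi_ja_j|}\,\omega(\xi_ja_j)\to0
\]
when $a_j\to e_1$ is vertical and $|\xi_j-t_j|\leq(1-|a_j|)/2$ for some $t_j\in[0,1]$. We may assume $\xi_j$ converges. If the limit is less than $1$, the first factor tends to zero. If the limit is $1$, then
\[
|1-\xi_ja_{j,1}|\geq\tfrac12|1-t_ja_{j,1}|\geq\tfrac14|1-a_{j,1}|,
\]
so $\xi_ja_j$ is vertical and the second factor tends to zero.
\end{proof}

\section{Functions in the range of every $\tm$}\label{s:pair}

We now prove that (\ref{G}) and (\ref{T}) suffice. Near a complex line through the origin we split a polynomial according to its degree in the variables transverse to the line. Tameness controls the terms of low degree, and (\ref{T}) controls the rest.

\begin{theorem}\label{pair}
If $f$ satisfies {\rm(\ref{G})} and {\rm(\ref{T})}, and $\cP$ is tame, then $\int p\bar f\,d\sigma_d$ is bounded for $p$ in $\cP$.
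\end{theorem}
\begin{proof}
By (\ref{mom}) there is $C_1$ with $\sum l^n\|f_l\|_\infty\leq(C_1n^2)^n$ for all $n\geq1$. Choose $\kappa\in(0,1]$ with $2eC_1\kappa\leq e^{-4}$, and let $\tau_n=\kappa/n$. For $p\in\cP$ and $\tau>0$ put
\[
q(z)=p(e^{-\tau}z),\qquad F(z)=\frac{(2\tau)^n}{n!}(R^nf)(e^{-\tau}z),
\]
\[
I_n(\tau)=\int q\bar F\,d\sigma_d=\sum_l\frac{(2\tau l)^n}{n!}e^{-2\tau l}\int p_l\bar f_l\,d\sigma_d .
\]
We shall find $C$ and $n_0$, independent of $p$, such that
\begin{equation}\label{goal}
|I_n(\tau)|\leq Ce^{-n}\qquad\mbox{for } n\geq n_0,\quad\tau_{n+1}\leq\tau\leq\tau_n .
\end{equation}
This is enough. Indeed, $\Sigma_n=I_0+\dots+I_{n-1}$ has derivative $-nI_n(\tau)/\tau$, and $n\log(\tau_n/\tau_{n+1})\leq1$. So (\ref{goal}) gives
\[
|\Sigma_{n+1}(\tau_{n+1})-\Sigma_n(\tau_n)|\leq2Ce^{-n}.
\]
The sum over $l$ is finite, so $\Sigma_n(\tau_n)\to\int p\bar f\,d\sigma_d$. Finally, $\Sigma_{n_0}(\tau_{n_0})$ is bounded on $\cP$, because $\cP$ is uniformly bounded on compact subsets of $B_d$.

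From now on $n\geq2$ and $\tau_{n+1}\leq\tau\leq\tau_n$, and all statements about large $n$ are uniform in $p$ and $\tau$. Since $(2\tau)^n/n!\leq(2e\kappa/n^2)^n$, we have
\begin{equation}\label{F}
\|F\|_\infty\leq e^{-4n},\qquad\max_{|z|\leq r}|F(z)|\leq(C(r)/n)^n\quad(r<1).
\end{equation}
Since $1-e^{-\tau}\geq\kappa/4n$, we have
\begin{equation}\label{q}
|p(z)|\leq\exp(4n\,\omega(z)/\kappa)\qquad\mbox{for }|z|\leq e^{-\tau}.
\end{equation}
In particular $\|q\|_\infty\leq e^{Mn}$ for a constant $M$.

In Steps 1 to 3 we fix a complex line through the origin, which we take to be ${\mathbb C}e_1$. Let $\Pi$ be the orthogonal projection in the Hardy space that keeps the monomials of degree less than $k$ in $z'$. Here $k=\lceil\eps n\rceil$, and $\eps\in(0,1/2]$ will be chosen in Step 1, depending on the line. Thus $\Pi h(\eta)$ is the sum of the first $k$ Taylor coefficients of $\xi\mapsto h(\eta_1,\xi\eta')$. It follows that $\|\Pi h\|_\infty\leq k\|h\|_\infty$. Also $\Pi$ commutes with $R$ and with dilations.

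\vskip 5pt
{\it Step 1. If $\eps$ is small enough, then $|\int q\,\overline{\Pi F}\,d\sigma_d|\leq e^{-n}$ for large $n$.}

There is $\delta\in(0,1)$ such that $\omega(z)\leq\kappa/4$ whenever $|z'|^2\leq\delta(1-|z_1|^2)$ and $1-|z_1|^2\leq\delta$. Otherwise there would be a vertical sequence, converging to some $e^{i\theta}e_1$, on which $\omega>\kappa/4$. The rest of the set
\[
E=\{z\in B_d:\ |z'|^2\leq\delta(1-|z_1|^2)\}
\]
is relatively compact in $B_d$. So by (\ref{q}), for large $n$, $|p(z)|\leq e^n$ for all $z\in E$ with $|z|\leq e^{-\tau}$. This applies to $z=e^{-\tau}(\eta_1,\xi\eta')$ when $\eta\in S_d$ and $|\xi|\leq\sqrt\delta$. Choose $\eps$ with $\delta^{-\eps/2}\leq e$. Cauchy's estimate gives
\[
\|\Pi q\|_\infty\leq k\delta^{-(k-1)/2}e^n\leq e^{3n}.
\]
As $\int q\,\overline{\Pi F}\,d\sigma_d=\int(\Pi q)\bar F\,d\sigma_d$, the claim follows from (\ref{F}).

\vskip 5pt
{\it Step 2. If $\beta>0$, then $|\Pi F(\eta)|\leq(C(\beta)/n)^n$ for $\eta\in S_d$ with $|\eta'|\geq\beta$.}

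Indeed, $|\Pi F(\eta)|\leq2^k\max_{|\xi|=1/2}|F(\eta_1,\xi\eta')|$. These points have norm at most $(1-3\beta^2/4)^{1/2}$, so (\ref{F}) applies.

\vskip 5pt
{\it Step 3. The circle $\{e^{i\theta}e_1\}$ has a neighborhood in $S_d$ on which $|q\,(F-\Pi F)|\leq e^{-n}$ for all large $n$.}

By compactness it is enough to find such a neighborhood of each point of the circle, and we consider the point $e_1$. By tameness there is $\delta_1>0$ such that $\omega(z)\leq\kappa/4$ whenever $|z'|^2\leq\delta_1|1-z_1|$ and $|1-z_1|\leq\delta_1$. Let $\eta\in S_d$ satisfy $|1-\eta_1|<\delta_2$, where $\delta_2<\delta_1$ is to be chosen, and let $z=e^{-\tau}\eta$. If $|z'|^2\leq\delta_1|1-z_1|$, then for large $n$ we have $|q(\eta)|\leq e^n$ and $|(F-\Pi F)(\eta)|\leq(k+1)e^{-4n}$, which suffices. So assume
\begin{equation}\label{hor}
|z'|^2>\delta_1|1-z_1| .
\end{equation}
Let $v=(0,z'/|z'|)$ and $z(t)=(z_1,tz')$. Taylor's formula gives, for complex $x$ near $0$,
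\begin{equation}\label{tay}
(f-\Pi f)(e^xz)=\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,e^{kx}|z'|^k\,(\partial_v^kf)(e^xz(t))\,dt .
\end{equation}
The number $(F-\Pi F)(\eta)$ is $(2\tau)^n/n!$ times the $n$th derivative of (\ref{tay}) at $x=0$. We estimate the derivative of the integrand by Cauchy's inequality on the circle $|x|=r_t$, where
\[
4r_t=1-|z(t)|^2\geq\tau+(1-t)|z'|^2 .
\]
For $|x|\leq r_t$ the point $w=e^xz(t)$ is in $B_d$, and $|1-w_1|\leq|1-z_1|+2r_t\leq2|1-z_1|$. Thus $w$ is as close to $e_1$ as we wish if $\delta_2$ is small and $n$ is large. Moreover $|1-z_1|\geq\kappa/4n\geq\kappa\eps/4k$, so by (\ref{hor})
\[
|1-w_1|+\frac1k\leq\frac1{\delta_1}\Big(2+\frac4{\kappa\eps}\Big)|z'|^2 .
\]
Choose $\gamma>0$ with $8(2e\gamma)^\eps\leq e^{-M-1}$. By (\ref{T}), we can choose $\delta_2$ so that
\[
|\partial_v^kf(w)|\leq(\gamma k^2|z'|)^k
\]
at all these points $w$, for large $n$. With the substitution $y=(1-t)|z'|^2/\tau$ we get
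\begin{align*}
|(F-\Pi F)(\eta)|
&\leq(2\gamma k^2|z'|^2)^k\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\Big(\frac{8\tau}{\tau+(1-t)|z'|^2}\Big)^ndt\\
&\leq8^n\,\frac{(2\gamma k^2\tau)^k}{(k-1)!}\int_0^\infty\frac{y^{k-1}\,dy}{(1+y)^n}.
\end{align*}
Since $n\geq k+1$, the last integral is at most $1/k$. Since $k\tau\leq1$, the whole expression is at most $8^n(2e\gamma)^k\leq e^{-(M+1)n}$. As $|q|\leq e^{Mn}$, this completes Step 3.

\vskip 5pt
{\it Step 4. Proof of {\rm(\ref{goal})}.}

By compactness, there are distinct lines $\Lambda_1,\dots,\Lambda_J$ through the origin whose neighborhoods $V_1,\dots,V_J$ from Step 3 cover $S_d$. Let $\Pi_1,\dots,\Pi_J$ be the corresponding projections. Choose $\beta>0$ so that the sets $W_i=\{\eta\in S_d:{\rm dist}(\eta,\Lambda_i)<\beta\}$ are disjoint and $W_i\subset V_i$. For every $\eta\in S_d$ there is then an $i$ such that $\eta\in V_i$ and $\eta\notin W_j$ for all $j\neq i$. Apply Step 3 to $\Pi_i$ and Step 2 to the other projections. For large $n$ this gives
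\[
\Big|q\Big(F-\sum_{j=1}^J\Pi_jF\Big)\Big|\leq e^{-n}+Je^{Mn}(C/n)^n\leq2e^{-n}
\]
on all of $S_d$. By Step 1, $|I_n(\tau)|\leq(J+2)e^{-n}$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

For the converse we need symbols that are small in prescribed places. Let $a_j\in B_d$ converge to $e_1$, and put $L_j(w)=1-\la w,a_j\ra$. We use weights $\phi_j$ of two kinds:
\begin{equation}\label{w1}
\phi_j=c_j\re\frac1{L_j},\qquad\mbox{where } 0<c_j\to0,
\end{equation}
and
\begin{equation}\label{w2}
\phi_j(w)=C_0\,\frac{|w'|^2}{|1-w_1|}\,\re\frac1{L_j(w)},\qquad\mbox{provided }\ \inf_j\frac{1-|a_{j,1}|}{|1-a_{j,1}|}>0 .
\end{equation}
Here $C_0$ is any positive constant. Weights of the first kind account for the one variable theory. Those of the second kind have no small coefficient.

\begin{lemma}\label{symb}
Let $\phi_j$ be given by {\rm(\ref{w1})} or {\rm(\ref{w2})}. After passing to a subsequence, there is a function $m$ in $A^\infty$, whose only zero in $\overline{B_d}$ is $e_1$, such that
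\begin{equation}\label{flat}
|\partial^\alpha m|\leq C_{\alpha,N}\,|L_j|^Ne^{-\phi_j}\quad\mbox{on } B_d
\end{equation}
for all $\alpha$, all $N\geq0$ and all $j$. In the case {\rm(\ref{w1})}, $m$ is cyclic in $\hs$ for every $s\geq1$.
\end{lemma}
\begin{proof}
Let $\mu_j=1-|a_{j,1}|$. Pass to a subsequence with $|a_j-e_1|\leq2^{-j}$ and $\mu_{j+1}\leq\mu_j/2$, and in the case (\ref{w1}) with $\sum c_j<\infty$. We first find a holomorphic $G$ with $\re G\geq\phi_j$ for all $j$. In the case (\ref{w1}), take $G=\sum c_j/L_j$.

In the case (\ref{w2}), write $L_j=X_j-Y_j$, with $X_j=1-w_1\bar a_{j,1}$ and $Y_j=\la w',a_j'\ra$, and form the second difference
\[
H_j=\frac1{X_j-Y_j}+\frac1{X_j+Y_j}-\frac2{X_j}=\frac{2Y_j^2}{X_j(X_j-Y_j)(X_j+Y_j)} .
\]
Let $E_j$ be the set where $|Y_j|>|X_j|/2$. Use the first formula for $H_j$ on $E_j$, where its first two terms have positive real part, and the second formula off $E_j$. This gives
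\begin{equation}\label{H}
\re H_j\geq{\bf 1}_{E_j}\re\frac1{L_j}-\frac{8|Y_j|^2}{|X_j|^3}.
\end{equation}
Put $x=|1-w_1|$. We have $|X_j|\geq\mu_j$, and $x\leq|X_j|+|1-a_{j,1}|\leq C|X_j|$ by the proviso in (\ref{w2}). Also $|Y_j|^2\leq2\mu_j|w'|^2$. Since the $\mu_j$ decrease geometrically,
\[
\sum_j\frac{|Y_j|^2}{|X_j|^3}\leq C|w'|^2\sum_j\frac{\mu_j}{(x+\mu_j)^3}\leq\frac{C|w'|^2}{x^2}.
\]
On $E_j$ we have $\phi_j\leq2C_0\re(1/L_j)$. Off $E_j$ we have $|L_j|\geq|X_j|/2\geq cx$, and so $\phi_j\leq C|w'|^2/x^2$. But $\re(1-w_1)^{-1}\geq|w'|^2/2x^2$. Hence, by (\ref{H}),
\[
G=2C_0\sum_jH_j+\frac K{1-w_1}
\]
satisfies $\re G\geq\phi_j$ for all $j$ if the constant $K$ is large.

Next we make $e^{-G}$ smooth. List the points $a_j$, $(a_{j,1},-a_j')$ and $(a_{j,1},0)$ as $y_1,y_2,\dots$, so that $|y_i-e_1|\leq2^{-i/3}$. Put
\[
\Delta(w)=\inf_i|1-\la w,y_i\ra|,\qquad\Psi(w)=\sum_i\frac1{i^2\sqrt{1-\la w,y_i\ra}},\qquad m=e^{-G-\Psi}.
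\]
Then $1-|w|\leq\Delta(w)\leq|1-w_1|$, and $\Delta$ is bounded below near each point of $\overline{B_d}$ other than $e_1$. As $|a_j'|\leq2^{-j}$, all the series converge locally uniformly, and
\[
|\partial^\alpha(G+\Psi)|\leq C_\alpha\Delta^{-3-|\alpha|}.
\]
Given $w$, let $I=\lceil3\log_2(4/\Delta(w))\rceil$. For $i>I$ we have $|y_i-y_I|\leq\Delta(w)/2$, so $|1-\la w,y_i\ra|\leq3\Delta(w)$ for some $i\leq I$. Every term of $\Psi$ has argument at most $\pi/4$ in absolute value, and therefore
\[
\re\Psi\geq I^{-2}(6\Delta)^{-1/2}\geq c\Delta^{-1/4}.
\]
It follows that
\[
|\partial^\alpha m|\leq C_\alpha\Delta^{-4|\alpha|}\exp(-c\Delta^{-1/4})\,e^{-\re G}\leq C_{\alpha,N}\Delta^Ne^{-\phi_j}.
\]
This proves (\ref{flat}), shows that $m\in A^\infty$, and gives $m(e_1)=0$. There are no other zeros, since $G+\Psi$ is bounded near every other point of $\overline{B_d}$.

Finally, consider the case (\ref{w1}) with $s\geq1$. Then $m$ is a product of factors $e^{-\psi(\la w,y\ra)}$, where $y\in B_d$ and $\psi$ has positive real part on the unit disk. Multiplication by $\la w,y\ra$ has norm at most $|y|$ on $\hs$. By von Neumann's inequality, each factor is an invertible multiplier of norm at most $1$. The tails of the product therefore lie in $m\hs$ and have norm at most $1$. They tend to $1$ pointwise, hence weakly. So the closure of $m\hs$ contains $1$, and with it all polynomials.
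\end{proof}

Each such symbol yields a bound on high derivatives of the functions in the range of $\tm$.

\begin{lemma}\label{test}
Let $a_j$, $\phi_j$ and $m$ be as in Lemma~\ref{symb}, after passage to the subsequence. Let $n_j\to\infty$ be integers and $v_j$ a bounded sequence of vectors, and suppose that $g_j(w)=\la w,v_j\ra/L_j(w)$ satisfies
\[
n_j\log^+|g_j|\leq\phi_j\quad\mbox{on } B_d .
\]
If $f$ is in the range of $\tm$, then $|\partial_{v_j}^{n_j}f(a_j)|<n_j^{n_j}$ for large $j$.
\end{lemma}
\begin{proof}
Drop the index $j$, and let $Q=g^nL^{-s}$. Differentiating the reproducing kernel gives $\partial_v^nf(a)=(s)_n\la f,Q\ra_s$. For $|\alpha|\leq d\leq n$,
\[
|\partial^\alpha Q|\leq Cn^d|L|^{-s-2d}\max(1,|g|)^n\leq Cn^d|L|^{-s-2d}e^{\phi}.
\]
By (\ref{flat}) and Lemma~\ref{basic}, $\|mQ\|_s\leq Cn^d$. If $f=\tm h$, then
\[
|\partial_v^nf(a)|=(s)_n|\la h,mQ\ra_s|\leq Cn^{d+s}\,n!,
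\]
and this is less than $n^n$ for large $n$.
\end{proof}

We have now all that is needed for the characterization.

\begin{theorem}\label{main}
Let $d\geq1$, $s>0$ and $f\in\hs$. The following are equivalent.

{\rm(i)} $f$ is in the range of $\tm$ for every non-zero multiplier $m$ of $\hs$.

{\rm(ii)} $f$ is in the range of $\tm$ for every $m$ in $A^\infty$ with no zeros in $B_d$.

{\rm(iii)} $f$ satisfies {\rm(\ref{G})}, and satisfies {\rm(\ref{T})} at every point of $S_d$.
\end{theorem}
\begin{proof}
Assume (iii), and let $m$ be a non-zero multiplier. By Theorem~\ref{tame} and Lemma~\ref{Dtame}, $D\cP_m$ is tame. By (\ref{D}) and Theorem~\ref{pair}, $\la p,f\ra_s$ is bounded on $\cP_m$. Lemma~\ref{basic} now gives (i). The same lemma shows that (i) implies (ii).

Assume (ii), and suppose that (\ref{G}) fails. Then there are integers $l_j$ and $n_j$, with $n_j\to\infty$ and $n_j^2/l_j\to0$, and points $\eta_j\in S_d$, such that $|f_{l_j}(\eta_j)|\geq e^{-n_j}$. Drop the index and put $t=n/l$, which we may assume is at most $1/2$. The coefficient of $\xi^{l-n}$ in $(\partial_\eta^nf)(\xi\eta)$ is $f_l(\eta)\,l!/(l-n)!$. Since $(1-t)^{l-n}\geq e^{-n}$, Cauchy's estimate provides a point $a$ with $|a|=1-t$ and
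\[
|\partial_\eta^nf(a)|\geq(l/2)^ne^{-2n}\geq(l/15)^n .
\]
With $v=15t\eta$ this reads $|\partial_v^nf(a)|\geq n^n$. After taking a subsequence and rotating, $a_j\to e_1$. Since $\log^+x\leq x^2$ and $\re L\geq t$,
\[
n\log^+|g|\leq\frac{225\,nt^2}{|L|^2}\leq225\,\frac{n^2}l\,\re\frac1L .
\]
The right side is a weight of the kind (\ref{w1}), and we have contradicted Lemma~\ref{test}. So (\ref{G}) holds.

Suppose that (\ref{T}) fails at $e_1$. By Lemma~\ref{gev}(ii) there are $\theta,\gamma>0$, integers $n_j\to\infty$, points $a_j\to e_1$ and vectors $v_j\perp e_1$ such that, with the index dropped and $\lambda=|1-a_1|+1/n$,
\[
1-|a|\geq\frac\theta n,\qquad|v|\leq\frac1{\gamma n\sqrt\lambda},\qquad|\partial_v^nf(a)|\geq n^n .
\]
Here $a_1$ is the first coordinate of $a$. Let $\mu=1-|a_1|$, so that $\theta/n\leq\mu\leq\lambda$. Since $\re L\geq\theta/n$,
\begin{equation}\label{gg}
n\log^+|g(w)|\leq n|g(w)|^2\leq\frac{|w'|^2}{\gamma^2\theta\lambda}\,\re\frac1{L(w)} .
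\end{equation}
At a point $w$ where $|g|>1$ we have
\[
\gamma^2n^2\lambda|L|^2\leq|w'|^2\leq2|a'|^2+2|w-a|^2\leq4\mu+4|L|\leq4\lambda(1+n|L|).
\]
Hence $|L|\leq C/n$ there. It follows that $|w'|^2\leq C\mu$ and, by the triangle inequality, that $|1-w_1|\leq C\lambda$. So (\ref{gg}) implies that on all of $B_d$
\[
n\log^+|g(w)|\leq C\min\Big(\frac\mu\lambda,\ \frac{|w'|^2}{|1-w_1|}\Big)\re\frac1{L(w)} .
\]
If $\mu_j/\lambda_j\to0$ along a subsequence, the right side is at most a weight of the kind (\ref{w1}). Otherwise $\mu_j/\lambda_j$ is bounded below, and it is at most a weight of the kind (\ref{w2}). In either case Lemma~\ref{test} is contradicted. Thus (iii) holds.
\end{proof}

\section{Cyclic symbols, coefficients and moduli}

Condition (\ref{T}) is due entirely to the symbols that are not cyclic. The case $s=1$ of the next theorem is in \cite{ahmr}.

\begin{theorem}\label{cyc}
Let $s\geq1$. A function $f$ in $\hs$ is in the range of $\tm$ for every cyclic multiplier $m$ if and only if it satisfies {\rm(\ref{G})}.
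\end{theorem}
\begin{proof}
The proof of (\ref{G}) in Theorem~\ref{main} used only weights of the kind (\ref{w1}), whose symbols are cyclic. Conversely, let $m$ be cyclic and $\eps>0$. By Theorem~\ref{tame}, $\omega(z)\to0$ as $|z|\to1$. Cauchy's estimate at radius $e^{-\eps/\sqrt l}$ then gives $\|p_l\|_\infty\leq C_\eps e^{2\eps\sqrt l}$ for all $p\in\cP_m$. If $f$ satisfies (\ref{G}) with $c>2\eps$, then $\la p,f\ra_s$ is bounded on $\cP_m$ by (\ref{D}).
\end{proof}

The first part of the following corollary gives the sharp form of the range theorem in \cite{km93}.

\begin{corollary}\label{coef}
{\rm(i)} A function $\sum b_lz_1^l$ is in the common range of the non-zero operators $\tm$ if and only if $b_l=O(e^{-c\sqrt l})$ for some $c>0$.

{\rm(ii)} If $d\geq2$ and $b_l\geq ce^{-C\sqrt l}$ for all $l$, then $\sum b_l(z_1^2+z_2^2)^l$ is not in the common range.

{\rm(iii)} If $d\geq2$, there are two functions whose Taylor coefficients agree up to sign, exactly one of which is in the common range.
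\end{corollary}
\begin{proof}
For (i) we need only check that (\ref{T}) is automatic. If $\zeta$ is a multiple of $e_1$, the derivatives in (\ref{T}) vanish. Otherwise $f$ is holomorphic near $\zeta$, and $|\partial_v^nf|^{1/n}=O(n)$ there.

For (ii) we may assume that the function $f$ in question satisfies (\ref{G}). Then (\ref{T}), if true, extends to $z=\zeta=e_1$ by continuity. But, keeping only the term $l=2k^2$,
\[
\frac{\partial^{2k}f}{\partial z_2^{2k}}(e_1)=\frac{(2k)!}{k!}\sum_{l\geq k}\frac{l!}{(l-k)!}\,b_l\geq k^k\,k^{2k}\,b_{2k^2}\geq(c'k^3)^k
\]
for some $c'>0$. This violates (\ref{T}).

For (iii), let $f=\sum e^{-\sqrt l}\,2^{-l/2}(z_1+z_2)^l$, which is in the common range by (i) and a rotation. The monomials $(z_1z_2)^k$ in its Taylor series add up to
\[
h=\sum_ke^{-\sqrt{2k}}\,4^{-k}\binom{2k}k(2z_1z_2)^k .
\]
A unitary change of variables turns $2z_1z_2$ into $z_1^2+z_2^2$, so $h$ is not in the common range, by (ii). Hence $f-2h$ is not either.
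\end{proof}

We turn to moduli. For $\eta\in S_d$ let $Q(\eta,t)$ be the cap $\{w\in S_d:|1-\la w,\eta\ra|<t\}$. In the disk, Jensen's inequality prevents a non-zero bounded function from being as small as $e^{-1/t_j}$ on infinitely many disjoint arcs $Q(\zeta_j,t_j)$. In the ball this depends on the position of the caps.

\begin{theorem}\label{caps}
Let $\zeta_j\in S_d\setminus\{\zeta\}$ converge to $\zeta$, and let $0<t_j=o(|1-\la\zeta_j,\zeta\ra|)$. There is a non-zero $m$ in $H^\infty(B_d)$ with
\begin{equation}\label{small}
|m^\star|\leq e^{-1/t_j}\quad\mbox{a.e. on }Q(\zeta_j,t_j),\quad\mbox{for infinitely many } j,
\end{equation}
if and only if the sequence $\zeta_j$ is not vertical. In that case $m$ can be chosen in $A^\infty$, with $\zeta$ as its only zero in $\overline{B_d}$.
\end{theorem}
\begin{proof}
Let $\zeta=e_1$ and $a_j=(1-t_j/8)\zeta_j$. Then $|1-a_{j,1}|\sim|1-\zeta_{j,1}|$.

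Suppose $\zeta_j$ is vertical, so that $a_j$ is too, and let $m\neq0$ satisfy (\ref{small}). We may assume $\|m\|_\infty\leq1$. Put $q_j=(t_j/2L_j)^{n_j}$, where $n_j=\lfloor1/2t_j\rfloor$. On $S_d$ we have $|q_j|\leq1$ off the $j$th cap, and $|q_j|\leq4^{n_j}\leq e^{1/t_j}$ on it. So $\|mq_j\|_\infty\leq1$ for infinitely many $j$. Each $q_j$ is a uniform limit of polynomials on $\overline{B_d}$, and $|q_j(a_j)|\geq2^{n_j}$. For the family $\cP_m$ in the Hardy space this gives $\limsup\omega(a_j)\geq(\log2)/16$, contrary to Theorem~\ref{tame}.

If $\zeta_j$ is not vertical, pass to a subsequence with $|\zeta_j'|^2\geq c|1-\zeta_{j,1}|$. As $1-|a_{j,1}|\geq|a_j'|^2/2$, the proviso in (\ref{w2}) holds. For $w\in Q(\zeta_j,t_j)$ we have $|w-\zeta_j|\leq\sqrt{2t_j}=o(|\zeta_j'|)$. Hence, for large $j$, $|w'|^2\geq c|1-w_1|$ and $\re(1/L_j(w))\geq c/t_j$ on the cap. Apply Lemma~\ref{symb} with $C_0$ large, and divide the resulting function by a constant.
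\end{proof}

\begin{corollary}\label{twist}
Let $d\geq2$. There are a function $m$ in $A^\infty$, with exactly one zero in the closed ball, and a homeomorphism $\Theta$ of $S_d$ that rotates each circle $\{e^{i\theta}\zeta\}$, such that $|m\circ\Theta|$ dominates the boundary modulus of no non-zero function in $H^\infty(B_d)$.
\end{corollary}
\begin{proof}
Let $\theta_j=2^{-j}$, $t_j=\theta_j^3$ and $\zeta_j=(\cos\theta_j,\sin\theta_j,0,\dots,0)$. This sequence is not vertical. Let $m\in A^\infty$ be the function given by Theorem~\ref{caps}. Choose a continuous real function $\psi$ on $[0,1]$ with $\psi(0)=0$ and $\psi=\theta_j$ on $[\frac45\theta_j,\frac65\theta_j]$, and define
\[
\Theta(w)=e^{-i\psi(|w'|)}w .
\]
For large $j$, $\Theta$ maps $Q(e^{i\theta_j}\zeta_j,t_j)$ onto $Q(\zeta_j,t_j)$. So $|m\circ\Theta|\leq e^{-1/t_j}$ on $Q(e^{i\theta_j}\zeta_j,t_j)$ for infinitely many $j$. Since $|1-e^{i\theta_j}\cos\theta_j|=\sin\theta_j$, the sequence $e^{i\theta_j}\zeta_j$ is vertical, and Theorem~\ref{caps} applies again.
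\end{proof}

The function $g=|m\circ\Theta|$ is continuous and vanishes only at $e_1$. The mean of $\log g$ over every circle $\{e^{i\theta}\zeta\}$ is at least $\log|m(0)|$. Thus Szeg\H{o}'s condition remains insufficient in the ball even when it is imposed uniformly on all slices through the origin.

\end{document}
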